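\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{Remark}[equation]{Remark}
\newenvironment{remark}{\begin{Remark}\em}{\end{Remark}}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1:}\ }{\hfill$\Box$\par\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\vp}{\varphi}
\newcommand{\db}{\bar\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Weighted Bergman projections on convex domains:\\ the sharp order of the $L^p$ range in the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In tubes over symmetric cones, the Bergman projections associated with nonnegative powers of the determinant are bounded on $L^p$ for $3/2\le p\le3$, whatever the dimension. We determine what remains of this fact in arbitrary convex domains of $\C^n$, where the natural weights are negative powers of the K\"ahler--Einstein volume. For each such weight, the interval of exponents which is valid in all convex domains has length of exact order $n^{-1/2}$, and on an interval of this order the projection has norm at most $10$. The same order is sharp for pluricanonical forms on bounded pseudoconvex domains. For Lebesgue measure we show that the length lies between $c/n$ and $C/\sqrt n$. In particular, no exponent $p\ne2$ is valid in all dimensions.
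\end{abstract}

\section{Introduction}

Let $D\subset\C^n$ be a convex domain, by which we always mean one that contains no complex line. No smoothness is assumed, and $D$ may be unbounded. By the work of Cheng--Yau and Mok--Yau \cite{CY,MY}, there is a unique smooth strictly plurisubharmonic function $\vp=\vp_D$ such that
\begin{equation}\label{KE}
\det(\vp_{j\bar l})=e^{\vp}\quad\mbox{and the metric $g=(\vp_{j\bar l})$ is complete.}
\end{equation}
The same is true in every bounded pseudoconvex domain. We set
\[
L^p_\al(D)=L^p(D,e^{-\al\vp}dV),
\]
where $dV$ is Lebesgue measure, and write $A^p_\al$ for the holomorphic functions in this space. For $\al\ge0$, the \emph{Bergman projection} $P_\al$ is the orthogonal projection of $L^2_\al$ onto $A^2_\al$. Thus $P_0$ is the classical Bergman projection. For other uses of these weights see \cite{Yo}.

The best studied nonsmooth examples are the tubes $\R^n+i\Omega$ over irreducible symmetric cones. If $\Omega$ has rank $r\geq2$ and determinant $\Delta$, then $e^{\vp}=c\,\Delta(\im z)^{-2n/r}$, so that $e^{-\al\vp}$ is a multiple of the usual weight $\Delta^{\nu-n/r}$, with $\nu=(1+2\al)n/r$. For these weights, B\'ekoll\'e, Bonami, Garrig\'os, Ricci and Sehba \cite{BBGRS} conjecture that $P_\al$ is bounded on $L^p_\al$ exactly when
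\[
\max\{p,p'\}<2+\frac{\nu+1}{n/r-1},
\]
and they show that boundedness is equivalent to a Hardy inequality and to the duality $(A^p_\al)^*=A^{p'}_\al$. For light cones the conjecture follows from the decoupling theorem of Bourgain and Demeter \cite{BD}; see \cite{BBGR,BGN}. In every rank, boundedness is known when $\max\{p,p'\}<2+\nu/(n/r-1)$ (see \cite{BBPR,BBGR,BBGRS}). So, although the range is limited, it always contains the interval $\max\{p,p'\}\le3+2\al$, which depends neither on the cone nor on $n$.

For smooth convex domains of finite type, $P_0$ is bounded for all $1<p<\infty$ \cite{MS}. For an arbitrary bounded convex domain, a theorem of Chen \cite{Ch} shows that the Bergman kernel $K(\cdot,a)$ belongs to $L^p$ when $p<2+2/(2n-1)$. The same paper asks how far this integrability extends, and raises the problem of $L^p$ bounds for the projection near $p=2$.

We do not address here the conjecture of \cite{BBGRS} itself. Our subject is the same question for the class of all convex domains. Put
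\[
\e_n(\al)=\sup\Bigl\{\,\bigl|\tfrac12-\tfrac1p\bigr|\ :\ \mbox{$P_\al$ is bounded on $L^p_\al(D)$ for every convex $D\subset\C^n$}\Bigr\}.
\]
By interpolation and duality, every $p$ with $|\frac12-\frac1p|<\e_n(\al)$ is valid in all convex domains. The examples above suggest that $\e_n(\al)$ stays bounded below. It does not, and our main result gives its rate of decay.

\begin{theorem}\label{main}
For every $\al>0$ there are constants $c_\al,C_\al>0$ such that
\[
\frac{c_\al}{\sqrt n}\ \le\ \e_n(\al)\ \le\ \frac{C_\al}{\sqrt n},\qquad n\ge2 .
\]
For Lebesgue measure,
\[
\frac1{46\,n}\ \le\ \e_n(0)\ \le\ \frac5{3\sqrt n},\qquad n\ge2 .
\]
\end{theorem}

We have not been able to close the gap at $\al=0$, and we return to it in Section 5.

We shall in fact study $P_\al$ on all the spaces $L^p_\beta$, with $1<p<\infty$ and $\beta\in\R$. Boundedness is understood on the dense subspace $L^2_\al\cap L^p_\beta$. The convenient parameters are
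\begin{equation}\label{param}
m=1+\al,\qquad \e=\frac12-\frac1p,\qquad \sigma=\frac{1+\al}2-\frac{1+\beta}p .
\end{equation}
The case $\beta=\al$ is the line $\sigma=m\e$. On the line $\sigma=0$ one finds the biholomorphically invariant $L^p$ norms of the $m$-canonical forms $f\,(dz_1\wedge\dots\wedge dz_n)^m$.

\begin{theorem}\label{pos}
Let $D\subset\C^n$ be convex, $\al\ge0$ and $\lambda=\max\{\al,\frac1{8n}\}$. If
\begin{equation}\label{range}
\sqrt m\,|\e|+|\sigma|\ \le\ \frac18\sqrt{\frac\lambda n},
\end{equation}
then $P_\al$ is bounded on $L^p_\beta(D)$ with norm at most $10$. When $\sigma=0$ and $\al>0$, the same holds in every bounded pseudoconvex domain, with $\lambda=\al$.
\end{theorem}

In particular, the duality considered in \cite{BBGRS} holds with an absolute constant.

\begin{corollary}\label{dual}
Let $D$, $\al$ and $\lambda$ be as in the first part of Theorem \ref{pos}, and let $|\frac12-\frac1p|\le\frac1{16m}\sqrt{\lambda/n}$. Then the pairing of $L^2_\al$ identifies $(A^p_\al)^*$ with $A^{p'}_\al$, and the two norms differ by a factor of at most $10$.
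\end{corollary}

The necessary conditions come from two explicit cones, truncated by a ball.

\begin{theorem}\label{neg}
For every $\al\ge0$ there is a constant $C_\al$ with the following property. For each $n\ge2$ there are bounded convex domains $D_1,D_2\subset\C^n$ such that:
\begin{enumerate}
\item[(i)] if $P_\al$ is bounded on $L^p_\beta(D_1)$, then $|\sigma|\le C_\al/\sqrt n$;
\item[(ii)] if $P_\al$ is bounded on $L^p_\beta(D_2)$, then $\bigl|\sigma-\frac{n-1}{2n}\,\e\bigr|\le C_\al/\sqrt n$.
\end{enumerate}
Moreover, the unweighted Bergman kernel of the convex cone
\begin{equation}\label{explicit}
\bigl\{(w,z)\in\C\times\C^{n-1}\ :\ |z|<\re w,\ \ |\arg w|<(2n)^{-1/2}\bigr\}
\end{equation}
satisfies $K(\cdot,(1,0))\notin L^p$ whenever $\frac12-\frac1p\ge\frac5{3\sqrt n}$.
\end{theorem}

For instance, when $n\ge100$ the Bergman projection of \eqref{explicit} does not even map $C_c^\infty$ into $L^3$.

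Theorem \ref{main} is the case $\sigma=m\e$ of Theorems \ref{pos} and \ref{neg}. More generally, fix $\al>0$. Then the set of pairs $(\e,\sigma)$ which are valid in all convex domains of $\C^n$ lies between two discs centered at the origin, both with radius of order $n^{-1/2}$. Taking $\sigma=0$, we find that $n^{-1/2}$ is also the exact order for $m$-canonical forms, $m>1$, on bounded pseudoconvex domains. By contrast, on bounded homogeneous domains the projection onto $m$-canonical forms, $m\ge2$, is bounded for all $1\le p\le\infty$ \cite{E}.

A few words are in order about the methods and their origin. Weighted $L^2$ bounds for Bergman projections \cite{BC}, and exponential decay of Bergman kernels under curvature hypotheses \cite{BDS,LZ}, are familiar consequences of $L^2$ estimates for $\db$. To obtain constants free of the dimension we avoid kernels altogether. We write $P_\al$ as a limit of powers of a resolvent, and estimate the resolvent by testing against $|u|^{p-2}u$. This is the standard approach to $L^p$-dissipativity (see \cite{CM}, and \cite{Li} for semigroup methods for $\db$ on K\"ahler manifolds). The point is that the loss turns out to be of size $n(m\e^2+\sigma^2)$. The counterexamples are analyzed through the poles of a Mellin symbol, as in Barrett's work on the worm domain \cite{Ba}. A square root threshold of a related kind, with the power of a line bundle in place of the dimension, was found by Christ \cite{Chr}.

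Section 2 contains the facts about $\vp$ and $\db$ that we need. Theorem \ref{pos} and its corollary are proved in Section 3, and Theorem \ref{neg} in Section 4. Section 5 lists some open questions.

\section{K\"ahler--Einstein weights and $L^2$ estimates}

\subsection{Background}

Call a domain in $\C^n$ \emph{admissible} if it is biholomorphic to a bounded pseudoconvex domain. On a convex domain there are complex affine functions $\ell_1,\dots,\ell_n$, with independent differentials, such that $\re\ell_j>0$. Hence convex domains are admissible. Equation \eqref{KE} has a unique solution in each admissible domain, and we use the following facts from \cite{CY,MY}.
\begin{enumerate}
\item[(a)] If $\Phi:D'\to D$ is biholomorphic, then $e^{\vp_{D'}}=e^{\vp_D\circ\Phi}|\det\Phi'|^2$. If $D'\subset D$, then $\vp_D\le\vp_{D'}$ in $D'$. This is the Schwarz lemma for volume forms.
\item[(b)] If $D_j$ increases to $D$, then $\vp_{D_j}\to\vp_D$ locally uniformly. Indeed, $\vp_D$ is constructed as such a limit along one exhaustion by relatively compact domains, and the general case follows from (a).
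\end{enumerate}
By uniqueness, the potential of a product is the sum of the potentials, and $\vp_D(\bar z)=\vp_D(z)$ if $D$ is invariant under conjugation. For the half-plane $\re w>0$ and the strip $|\im\zeta|<\tau$, the function $e^\vp$ equals, respectively,
\begin{equation}\label{strip}
\frac1{2(\re w)^2}\qquad\mbox{and}\qquad\frac{\pi^2}{8\tau^2\cos^2(\pi\im\zeta/2\tau)} .
\end{equation}
If $D$ is bounded and convex, comparison with the product of a supporting half-plane and a large ball shows that $\vp_D\to+\infty$ at $\partial D$.

\subsection{A gradient bound in convex domains}

Convexity enters Theorem \ref{pos} only through the next lemma. Its analogue for the Bergman kernel is due to Xiong \cite{X}, and the convexity of $\vp$ itself was proved by Hu and Sheng \cite{HS} for smooth strictly convex domains. We give a direct proof by a two-point maximum principle in the style of \cite{Ko,ALL}.

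\begin{lemma}\label{concave}
If $D\subset\C^n$ is convex, then $\rho=e^{-\vp/2n}$ is concave. Consequently $|\partial\vp|_g^2\le2n$.
\end{lemma}

\begin{proof}
Let $U_1,U_2$ be bounded convex domains and $U_0=\frac12(U_1+U_2)$, with potentials $\vp_i$ and metrics $g_i$. We claim that
\begin{equation}\label{BM}
2\vp_0\bigl(\tfrac{z+z'}2\bigr)-\vp_1(z)-\vp_2(z')\le0,\qquad z\in U_1,\ z'\in U_2 .
\end{equation}
It suffices to prove this with $U_0$ replaced by a slightly larger dilate about an interior point. The left side then tends to $-\infty$ at the boundary of $U_1\times U_2$, so it has an interior maximum. There its complex Hessian is nonpositive, that is,
\[
2g_0\bigl(\tfrac{v+v'}2\bigr)\le g_1(v)+g_2(v'),\qquad v,v'\in\C^n .
\]
Choose a basis $(e_j)$ in which $g_1$ and $g_2$ are diagonal, with entries $a_j$ and $b_j$. Taking $v=\frac{2b_j}{a_j+b_j}e_j$ and $v'=\frac{2a_j}{a_j+b_j}e_j$ we obtain
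\[
g_0(e_j)\le\frac{2a_jb_j}{a_j+b_j}\le\sqrt{a_jb_j}.
\]
Hadamard's inequality gives $(\det g_0)^2\le\det g_1\det g_2$. By \eqref{KE}, this says that the maximum is nonpositive, and the claim follows.

Suppose that $D$ is bounded. Applied to two dilates of $D$, inequality \eqref{BM} shows that
\[
(t,z)\longmapsto\vp_{tD}(z)=\vp(z/t)-2n\log t
\]
is convex on the cone $\{t>0,\ z\in tD\}$. So the positive function $t\rho(z/t)$ has convex superlevel sets. Being homogeneous of degree one, it is concave. The unbounded case follows from (b). Finally, $-\rho$ is plurisubharmonic, which means that $i\partial\vp\wedge\db\vp\le2n\,i\partial\db\vp$.
\end{proof}

\subsection{The operator $\db^*\db$}

Let $D$ be admissible. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2_\al$. The same notation is used for $1$-forms, whose pointwise length is measured with $g$. Set
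\[
\nabla h=\partial h-m\,h\,\partial\vp .
\]
The following is the Bochner--Kodaira identity for functions.

\begin{lemma}\label{BK}
If $h$ belongs to the Sobolev space $H^1$ and has compact support in $D$, then
\[
\|\nabla h\|^2=\|\db h\|^2+mn\,\|h\|^2 .
\]
\end{lemma}

\begin{proof}
We may take $h$ smooth. The matrix $g^{j\bar l}e^\vp$ is the cofactor matrix of a complex Hessian, so it is divergence free in each index. Writing $e^{-\al\vp}=e^{-m\vp}e^\vp$ and integrating by parts,
\[
\|\nabla h\|^2=-\sum\langle g^{j\bar l}\,\db_l\nabla_jh,h\rangle,\qquad
\|\db h\|^2=-\sum\langle g^{j\bar l}\,\nabla_j\db_lh,h\rangle .
\]
It remains to note that $\db_l\nabla_j-\nabla_j\db_l=-m\,g_{j\bar l}$.
\end{proof}

Let $\mathcal D=\{f\in L^2_\al:\|\db f\|<\infty\}$. Since $g$ is complete, $C_c^\infty(D)$ is dense in $\mathcal D$ for the graph norm \cite[Ch.~VIII, \S3]{De}. Let $L$ be the nonnegative self-adjoint operator of the closed form $\|\db f\|^2$ on $\mathcal D$. Its kernel is $A^2_\al$, and it acts as the elliptic operator $-\sum g^{j\bar l}\nabla_j\db_l$.

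\begin{proposition}\label{gap}
Let $D$, $\al$ and $\lambda$ be as in either part of Theorem \ref{pos}. Then
\begin{equation}\label{poincare}
\lambda\,\|f-P_\al f\|^2\le\|\db f\|^2,\qquad f\in\mathcal D .
\end{equation}
Hence the spectrum of $L$ is contained in $\{0\}\cup[\lambda,\infty)$.
\end{proposition}

\begin{proof}
We recall two estimates. Let $\psi_0$ be plurisubharmonic and $\psi$ smooth and strictly plurisubharmonic in a pseudoconvex domain, and let $v$ be a $\db$-closed $(0,1)$-form. By H\"ormander's theorem, $\db u=v$ has a solution with
\[
\int|u|^2e^{-\psi}dV\le\int|v|^2_{i\partial\db\psi}\,e^{-\psi}dV .
\]
If moreover $i\partial\psi\wedge\db\psi\le i\partial\db\psi$, the Donnelly--Fefferman estimate gives a solution with
\[
\int|u|^2e^{-\psi_0}dV\le4\int|v|^2_{i\partial\db\psi}\,e^{-\psi_0}dV .
\]
See \cite{DF,BC}, and \cite{Bl} for both statements in this form.

Take $v=\db f$. Every solution $u\in L^2_\al$ satisfies $\|f-P_\al f\|\le\|u\|$. When $\al>0$, the first estimate with $\psi=\al\vp$ gives \eqref{poincare} with constant $\al$. When $D$ is convex, Lemma \ref{concave} allows us to use the second one with $\psi=\vp/2n$ and $\psi_0=\al\vp$, which gives the constant $1/8n$.
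\end{proof}

\section{Proofs of Theorem \ref{pos} and Corollary \ref{dual}}

With the notation \eqref{param}, the norm of $L^p_\beta$ is
\[
\|f\|_{p,\beta}=\bigl\|f\,e^{(\sigma-m/2)\vp}\bigr\|_{L^p(e^\vp dV)} .
\]
Therefore the Stein--Weiss interpolation theorem acts affinely on the pair $(\e,\sigma)$, with $L^2_\al$ at the origin. Duality with respect to $\langle\cdot,\cdot\rangle$ changes $(\e,\sigma)$ into $(-\e,-\sigma)$.

In the next two lemmas, either $D$ is convex or $\sigma=0$. We assume that $0\le\e\le\frac14$, and put
\[
\kappa=\e\sqrt{mn}+|\sigma|\sqrt{2n}.
\]

\begin{lemma}\label{diss}
Let $U\Subset D$ have smooth boundary, and let $u\in C^\infty(\overline U)$ vanish on $\partial U$. Extend $u$ by zero, and set $u^*=|u|^{p-2}u\,e^{(\al-\beta)\vp}$. Then
\[
\re\langle\db u,\db u^*\rangle\ge-\tfrac43\,\kappa^2\,\|u\|_{p,\beta}^p .
\]
\end{lemma}

\begin{proof}
Let $\omega=|u|^{p/2-1}e^{(\al-\beta)\vp/2}$ and $h=\omega u$, so that $u^*=\omega h$ and $\|h\|^2=\|u\|^p_{p,\beta}$. The functions $u$, $h$, $u^*$ are Lipschitz with compact support. Their derivatives vanish almost everywhere on $\{u=0\}$, so we only integrate over $\{u\ne0\}$. On this set
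\[
\db u=\omega^{-1}(\db h-h\,\db\log\omega),\qquad \db u^*=\omega\,(\db h+h\,\db\log\omega).
\]
It follows that
\begin{equation}\label{diff}
\re\langle\db u,\db u^*\rangle=\|\db h\|^2-\|h\,\db\log\omega\|^2 .
\end{equation}
From \eqref{param} one checks that $\log\omega=\e\log(|h|^2e^{-m\vp})+\sigma\vp$. Hence
\[
\db\log\omega=\e\,\bigl(\db h/h+\overline{\nabla h/h}\,\bigr)+\sigma\,\db\vp .
\]
By Lemmas \ref{concave} and \ref{BK},
\[
\|h\,\db\log\omega\|\le\e\bigl(\|\db h\|+\|\nabla h\|\bigr)+|\sigma|\sqrt{2n}\,\|h\|
\le\tfrac12\|\db h\|+\kappa\|h\| .
\]
We insert this in \eqref{diff} and use the inequality $(\frac12X+Y)^2\le X^2+\frac43Y^2$.
\end{proof}

\begin{lemma}\label{res}
Let $R=\lambda(\lambda+L)^{-1}$. If $\kappa\le\frac12\sqrt\lambda$, then $\|Rf\|_{p,\beta}\le\frac32\|f\|_{p,\beta}$ for all $f\in L^2_\al\cap L^p_\beta$.
\end{lemma}

\begin{proof}
By density we may assume that $f\in C_c^\infty(D)$. Exhaust $D$ by smoothly bounded open sets $U_j\Subset D$, and give $\mathcal D$ the inner product $\langle\db u,\db v\rangle+\lambda\langle u,v\rangle$. By Lemma \ref{BK}, the corresponding norm is equivalent to the Sobolev norm on $H^1_0(U_j)$. These subspaces are therefore closed in $\mathcal D$, and their union is dense.

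Let $u_j$ be the orthogonal projection of $Rf$ onto $H^1_0(U_j)$. Then $u_j\to Rf$ in $L^2_\al$, and
\[
\langle\db u_j,\db v\rangle+\lambda\langle u_j,v\rangle=\lambda\langle f,v\rangle,\qquad v\in H^1_0(U_j).
\]
By elliptic regularity for the Dirichlet problem, $u_j\in C^\infty(\overline{U_j})$. We take $v=u_j^*$. Lemma \ref{diss} and H\"older's inequality give
\[
\bigl(\lambda-\tfrac43\kappa^2\bigr)\,\|u_j\|^p_{p,\beta}\le\lambda\,\|f\|_{p,\beta}\,\|u_j\|^{p-1}_{p,\beta}.
\]
Since $\frac43\kappa^2\le\lambda/3$, we get $\|u_j\|_{p,\beta}\le\frac32\|f\|_{p,\beta}$, and Fatou's lemma ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
By duality we may assume that $\e\ge0$. By Proposition \ref{gap}, the spectrum of $R$ on $L^2_\al$ is contained in $[0,\frac12]\cup\{1\}$, and the eigenspace of $1$ is $A^2_\al$. Therefore
\[
P_\al=R+\sum_{j\ge1}(R^{j+1}-R^j),\qquad\|R^{j+1}-R^j\|_{L^2_\al\to L^2_\al}\le2^{-j-1}.
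\]
Consider the space with parameters $(2\e,2\sigma)$. Since $\lambda\le m$, condition \eqref{range} gives $2\e\le\frac14$. It also gives
\[
2\e\sqrt{mn}+2|\sigma|\sqrt{2n}\le\tfrac{\sqrt2}4\sqrt\lambda .
\]
So Lemma \ref{res} applies to this space. On it, $R$ has norm at most $\frac32$, and $R^{j+1}-R^j$ has norm at most $\frac52(\frac32)^j$. Interpolating at the midpoint, we conclude that
\[
\|P_\al\|_{L^p_\beta\to L^p_\beta}\le\sqrt{\tfrac32}+\sqrt{\tfrac54}\,\sum_{j\ge1}\bigl(\tfrac34\bigr)^{j/2}<10 .
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{dual}]
Here $\sigma=m\e$, so \eqref{range} holds for both $p$ and $p'$. We first check that $A^2_\al\cap A^p_\al$ is dense in $A^p_\al$.

Assume that $0\in D$. For $F\in A^p_\al$ and $0<t<1$ put $F_t(z)=F(tz)$. The weight is $\rho^{2n\al}$, and $\rho(tz)\ge t\rho(z)$ by concavity. Thus $\|F_t\|^p_{p,\al}\le t^{-2nm}\|F\|^p_{p,\al}$, which together with pointwise convergence shows that $F_t\to F$ in norm as $t\to1$.

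Fix a closed ball $B\subset D$ centered at $0$. For $z\in D$, the ball $tz+(1-t)B$ lies in $D$, and $\rho\ge(1-t)\min_B\rho$ on it. By the mean value inequality, $F_t$ is bounded. Concavity also gives $\rho(z)\le C(1+|z|)$. So, for $N$ large, the functions $F_t\prod_j(1+\delta\ell_j)^{-N}$ belong to $A^2_\al$, and they tend to $F_t$ in $A^p_\al$ as $\delta\to0$. This proves the density, and the same argument applies to $p'$.

It follows that the extension of $P_\al$ is a projection of $L^p_\al$ onto $A^p_\al$, and likewise for $p'$. For $G\in A^{p'}_\al$ we obtain
\[
\|G\|_{p',\al}=\sup_{\|f\|_{p,\al}\le1}|\langle P_\al f,G\rangle|\le10\,\|G\|_{(A^p_\al)^*}\le10\,\|G\|_{p',\al}.
\]
Finally, by the Hahn--Banach theorem each functional on $A^p_\al$ is represented by some $v\in L^{p'}_\al$, and hence also by $P_\al v$.
\end{proof}

\section{Thin cones and necessary conditions}

\subsection{Definition of the cones}

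Let $k=n-1\ge1$ and $0<\tau\le1$. We write $w=|w|e^{i\theta}\in\C$ and $z=x+iy\in\C^k$. Let $S=\{w\neq0:|\theta|<\tau\}$, and consider the convex cones
\begin{align*}
G_1&=\{(w,z)\in S\times\C^k\ :\ |z|<\re w\},\\
G_2&=\{(w,z)\in S\times\C^k\ :\ |y_j|<\re w,\ 1\le j\le k\}.
\end{align*}
The idea is that, when $n\tau^2$ is small, the cone $G_1$ is close in measure to the nonconvex domain $\{w\in S,\ |z|<|w|\}$. The Bergman kernel of the latter is of size $|w|^{\pi/2\tau-n}$ near the vertex, and $\pi/2\tau$ is then only of order $\sqrt n$.

By (a), in both cones $e^{\vp}$ is homogeneous of degree $-2n$. In $G_1$ it is radial in $z$, and in $G_2$ it is independent of $x$. Integrating over the fibers, we define a weight on $S$ and an integer $d$ by
\[
W(w)=\int e^{-\al\vp}\,dV(z),\quad d=2n\quad\mbox{for }G_1;\qquad
W(w)=\int e^{-\al\vp}\,dy,\quad d=n+1\quad\mbox{for }G_2 .
\]
By homogeneity and invariance under conjugation,
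\begin{equation}\label{W}
W(w)=|w|^{2a-2}\mu(\theta),\qquad a=\tfrac d2+n\al,\qquad \mu(-\theta)=\mu(\theta).
\end{equation}
The potentials of $G_1$ and $G_2$ are not explicit, but the following estimate will be enough.

\begin{lemma}\label{mu}
Let $\gamma(\theta)=\cos(\pi\theta/2\tau)$. For each of the two cones there is a constant $c>0$ such that
\[
c\,\gamma(\theta)^{2\al}\le\mu(\theta)\le c\,e^{3mn\tau^2}\,\gamma(\theta)^{2\al},\qquad|\theta|<\tau .
\]
\end{lemma}

\begin{proof}
We use the inequality $\cos\tau\ge e^{-\tau^2}$, and the formula
\[
e^{-\vp_S(w)}=\frac{8\tau^2}{\pi^2}\,|w|^2\gamma(\theta)^2,
\]
which follows from \eqref{strip}.

\smallskip\noindent\emph{The cone $G_1$.} Let $B$ be the unit ball of $\C^k$. The map $(w,z)\mapsto(w,z/w)$ takes $G_1$ onto a domain which lies between $S\times(\cos\tau)B$ and $S\times B$. Its Jacobian has modulus one when $|w|=1$. Put $I=\int_Be^{-\al\vp_B}dV$. Then (a) gives
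\[
(\cos\tau)^{2km}\,I\,e^{-\al\vp_S(w)}\le W(w)\le I\,e^{-\al\vp_S(w)},\qquad|w|=1,
\]
which implies the assertion.

\smallskip\noindent\emph{The cone $G_2$.} For real $u,v$ with $|v|<u$, let
\[
q(u,v)=\log\frac{\pi^2}8-2\log\Bigl(u\cos\frac{\pi v}{2u}\Bigr).
\]
A direct computation gives
\[
q_{vv}=4e^q,\qquad q_{uu}-\frac{q_{uv}^2}{q_{vv}}=\frac2{u^2}\cos^2\frac{\pi v}{2u}.
\]
Hence $\psi(w,z)=\vp_S(w)+\sum_jq(\re w,y_j)$ is strictly plurisubharmonic in $G_2$, and
\[
e^{-\psi}\det(\psi_{j\bar l})=1+\frac{e^{-\vp_S(w)}}{2(\re w)^2}\sum_{j=1}^k\cos^2\frac{\pi y_j}{2\re w}.
\]
Since $\gamma(\theta)\le\cos\theta$, we deduce that
\begin{equation}\label{approx}
e^\psi\le\det(\psi_{j\bar l})\le e^{\psi+n\tau^2}.
\end{equation}
We claim that $\psi\le\vp\le\psi+n\tau^2$.

If $U\Subset G_2$ is convex, then $\psi-\vp_U$ has an interior maximum. There $(\psi_{j\bar l})\le((\vp_U)_{j\bar l})$, so the maximum is nonpositive by \eqref{KE} and \eqref{approx}. Letting $U$ increase to $G_2$ gives $\psi\le\vp$.

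For the other inequality take $0<\delta<1$. Let $\psi^\delta$ be defined like $\psi$, with $\delta\tau$ in place of $\tau$ and $q(\delta\re w,y_j)$ in place of $q(\re w,y_j)$. The same computation shows that it satisfies \eqref{approx} in the smaller cone $\{|\theta|<\delta\tau,\ |y_j|<\delta\re w\}$. The difference $\vp-\psi^\delta$ is invariant under dilations and translations in $x$. The section $\{|w|=1,\ x=0\}$ of the smaller cone is relatively compact in $G_2$, and $\vp-\psi^\delta\to-\infty$ at its boundary. So $\vp-\psi^\delta$ has an interior maximum, which is at most $n\tau^2$ by \eqref{approx}. Letting $\delta\to1$ proves the claim.

Finally, for $|w|=1$ we have $\int e^{-\al\psi}dy=c'\,\gamma(\theta)^{2\al}(\cos\theta)^{k(1+2\al)}$. Thus $\mu/\gamma^{2\al}$ varies by a factor of at most $e^{(1+3\al)n\tau^2}$.
\end{proof}

\subsection{The projection in the sector}

Let $Q$ be the orthogonal projection of $L^2(S,W)$ onto its holomorphic subspace $A^2(S,W)$. Its behavior at the vertex is governed by the zeros of the even entire function
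\[
M(\xi)=\int_{-\tau}^\tau e^{-2\xi\theta}\mu(\theta)\,d\theta .
\]

\begin{lemma}\label{zero}
There are constants $\tau_\al\in(0,1]$ and $C_\al$, depending only on $\al$, such that for $\tau=\tau_\al/\sqrt n$ and for either cone, $M(is_0)=0$ for some $0<s_0<2C_\al\sqrt n$. For $\al=0$ and the cone $G_1$, one can take $\tau=(2n)^{-1/2}$ and $C_0=5/3$.
\end{lemma}

\begin{proof}
The function $M(is)=\int\cos(2s\theta)\mu(\theta)\,d\theta$ is real for real $s$, and positive at $s=0$. Recall Cauchy's formula
\begin{equation}\label{cauchy}
\int_{-\pi/2}^{\pi/2}(\cos t)^{2\al}\cos(2bt)\,dt=\frac{\pi\,\Gamma(2\al+1)}{4^\al\,\Gamma(\al+1+b)\,\Gamma(\al+1-b)} .
\end{equation}
Its value $J$ at $b=\al+\frac32$ is negative, because $\Gamma(-\frac12)<0$. Put $s_1=\pi(2\al+3)/4\tau$. By Lemma \ref{mu},
\[
M(is_1)\le\frac{2c\tau}\pi\Bigl(J+\pi\bigl(e^{3mn\tau^2}-1\bigr)\Bigr).
\]
This is negative if $n\tau^2=\tau_\al^2$ is small enough, and then $M(is)$ vanishes at some $s_0\in(0,s_1)$.

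In the special case, $\mu$ is a multiple of $(\cos\theta)^{2k}$, and $1\ge(\cos\theta)^{2k}\ge1-k\tau^2>\frac12$. Since $2s_1\tau=3\pi/2$,
\[
\int_0^\tau\cos(2s_1\theta)(\cos\theta)^{2k}\,d\theta<\frac1{2s_1}\Bigl(1-2\cdot\frac12\Bigr)=0 .
\]
Here $s_1=\frac{3\pi}4\sqrt{2n}<\frac{10}3\sqrt n$.
\end{proof}

\begin{lemma}\label{sector}
Suppose that $M(is_0)=0$ with $s_0>0$. Let $v\in L^2(S,W)$ be nonzero, nonnegative, and supported in a sufficiently small neighborhood of $w=1$. If $|Qv(w)|\le Cw^{-b}$ for $0<w<1$, then $a-b\le s_0$.
\end{lemma}

\begin{proof}
Write $w=e^\zeta$ with $\zeta=t+i\theta$. By \eqref{W}, the map $v\mapsto e^{a\zeta}v(e^\zeta)$ is unitary from $L^2(S,W)$ onto $L^2(dt\,\mu(\theta)d\theta)$, and it preserves holomorphy. By the Cauchy--Riemann equation, an element of the latter space is holomorphic exactly when its Fourier transform in $t$ has the form $A(\xi)e^{-\xi\theta}$. So the projection is obtained by projecting, for each $\xi$, onto the function $e^{-\xi\theta}$ in $L^2(\mu\,d\theta)$. It follows that $\Phi(t)=e^{at}\,Qv(e^t)$ belongs to $L^2(\R)$, and that
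\begin{equation}\label{MN}
M(\xi)\,\widehat\Phi(\xi)=N(\xi):=\iint e^{a\zeta-i\xi\bar\zeta}\,v(e^\zeta)\,\mu(\theta)\,dt\,d\theta,\qquad\xi\in\R .
\end{equation}
The function $N$ is entire. If the support of $v$ is small, then $e^{a\zeta-s_0\bar\zeta}$ has positive real part on it, so that $N(-is_0)\ne0$.

Assume that $a-b>s_0$. Since $|\Phi(t)|\le Ce^{(a-b)t}$ for $t<0$, the integral $\int e^{-i\xi t}\Phi(t)\,dt$ is holomorphic in the strip $-(a-b)<\im\xi<0$. It tends to $\widehat\Phi$ in $L^2$ as $\im\xi\to0$. By uniqueness of boundary values, \eqref{MN} persists in this strip. At $\xi=-is_0$ it gives $N(-is_0)=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{neg}}

We fix $\tau$ as in Lemma \ref{zero}, and treat first the cones themselves. Let $v$ be as in Lemma \ref{sector}, and suppose that
\begin{equation}\label{finite}
\int|Qv(w)|^p\,e^{-\beta\vp}<\infty ,
\end{equation}
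where the integral is taken in $(w,z)$ for $G_1$ and in $(w,y)$ for $G_2$. In both cases it is over a cone of real dimension $d$. For $w_0>0$, restrict it to the ball with center $(w_0,0)$ and radius $c\,w_0$, with $c$ small. There $e^{-\beta\vp}$ is comparable to $w_0^{2n\beta}$. The mean value inequality gives $|Qv(w_0)|\le Cw_0^{-b}$ with $b=(d+2n\beta)/p$. By Lemma \ref{sector}, condition \eqref{finite} therefore implies
\begin{equation}\label{nec}
2n\sigma-(2n-d)\,\e=a-b\le s_0<2C_\al\sqrt n .
\end{equation}

\smallskip\noindent\emph{The cone $G_1$.} Let $\chi\ge0$ be a smooth function with integral one and small support, radial about the point $(1,0)$. Put $f=\chi e^{\al\vp}$. By the mean value property, $P_\al f$ is the reproducing kernel of $A^2_\al$ at $(1,0)$. It is invariant under rotations in $z$, so it depends only on $w$. Testing against functions of $w$, we see that $P_\al f=Qv$ with
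\[
v(w)=W(w)^{-1}\int\chi(w,z)\,dV(z).
\]
If $P_\al f\in L^p_\beta$, then \eqref{finite} holds, and \eqref{nec} reads $\sigma<C_\al/\sqrt n$. For $\al=\beta=0$ we have $\sigma=\e$, and this is the last assertion of the theorem. If $P_\al$ is bounded on $L^p_\beta(G_1)$, duality gives the same inequality for $-\sigma$. This is (i) for the cone.

\smallskip\noindent\emph{The cone $G_2$.} Functions of $w$ alone are not square integrable here, so we reach them by letting the frequency in $x$ tend to zero. Assume that $P_\al$ is bounded on $L^p_\beta(G_2)$. Take nonzero test functions $f_0(w,y)\ge0$, with small support near $(1,0)$, and $\chi(x)$. For $\delta>0$ set
\[
f_\delta=f_0(w,y)\chi(\delta x),\qquad F_\delta(w,x,y)=(P_\al f_\delta)(w,x/\delta+iy).
\]
Since $\vp$ does not depend on $x$, the family $F_\delta$ is bounded in $L^2_\al$ and in $L^p_\beta$. Along a sequence $\delta\to0$ it converges weakly in both spaces to some $F$. We have $\partial_{\bar w}F_\delta=0$ and $\partial_{y_j}F_\delta=i\delta\,\partial_{x_j}F_\delta$. Hence $F=F(w,x)$ is independent of $y$ and holomorphic in $w$.

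Choose an entire function $E$ on $\C^k$ whose restriction to $\R^k$ has Fourier transform in $C_c^\infty$, and such that $\int\chi\,\overline E\,dx=1$. On $G_2$ we have
\[
|E(x+i\delta y)|\le C(1+|x|)^{-k}e^{C\delta\re w}.
\]
Let $h\in A^2(S,W)$ and $\eta>0$. For small $\delta$, the function $e^{-\eta w}h(w)E(\delta z)$ belongs to $A^2_\al$, so it is orthogonal to $f_\delta-P_\al f_\delta$. After the change of variable in $x$, this means that
\[
\bigl\langle f_0\chi-F_\delta,\ e^{-\eta w}h(w)E(x+i\delta y)\bigr\rangle=0 .
\]
By dominated convergence, the second entry converges in norm as $\delta\to0$, and again as $\eta\to0$. Therefore $\langle f_0\chi-F,\,h(w)E(x)\rangle=0$ for every $h\in A^2(S,W)$. The function $\int F(\cdot,x)\overline{E(x)}\,dx$ belongs to $A^2(S,W)$, so we have shown that
\[
\int F(w,x)\overline{E(x)}\,dx=Qv(w),\qquad v(w)=W(w)^{-1}\int f_0\,e^{-\al\vp}\,dy .
\]
Since $F\in L^p_\beta$, H\"older's inequality in $x$ gives \eqref{finite}. Now \eqref{nec} reads $\sigma-\frac{n-1}{2n}\e<C_\al/\sqrt n$. Together with duality, this is (ii) for the cone.

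\smallskip\noindent\emph{Bounded domains.} Let $G$ be $G_1$ or $G_2$, and let $G^j$ be its intersection with the ball of radius $j$ centered at the origin. We take $D_1$ and $D_2$ to be the two domains $G^1$. It remains to show that boundedness of $P_\al$ on $L^p_\beta(G^1)$ implies boundedness on $L^p_\beta(G)$.

By dilation, the projections $P^j$ of the domains $G^j$ all have the same norm on the spaces $L^p_\beta(G^j)$. By (a) and (b), the measures $dV_j=e^{-\al\vp_{G^j}}dV$ increase to $e^{-\al\vp_G}dV$, with locally uniform convergence of the potentials. Let $f\in C_c^\infty(G)$. Since $\|P^jf\|_{L^2(dV_j)}\le\|f\|$, a subsequence of $P^jf$ converges locally uniformly to some $F\in A^2_\al(G)$. For $H\in A^2_\al(G)$ we have
\[
\int_{G^j}(f-P^jf)\,\overline H\,dV_j=0 .
\]
The part of this integral outside a compact set $X\supset\operatorname{supp}f$ is at most $\|f\|\,\|H1_{G\setminus X}\|$, uniformly in $j$. Hence $\langle f-F,H\rangle=0$, that is, $F=P_\al f$. Fatou's lemma now transfers the $L^p_\beta$ bound to $G$. \hfill$\Box$

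\begin{remark}
Convexity cannot be dropped from Theorem \ref{pos} when $\sigma\ne0$. The domain $\{\re w>0,\ |z|<|w|\}$ is a projective image of the product of a half-plane and a ball. It corresponds to $\tau=\pi/2$ and $\mu=c(\cos\theta)^{2\al}$, so $M(im)=0$ by \eqref{cauchy}. The argument given for $G_1$ then yields the necessary condition $|\sigma|\le m/2n$.
\end{remark}

\begin{remark}\label{ball}
When $\al=0$, the order $1/n$ in \eqref{range} is sharp on every line through the origin other than $\sigma=\e$. Indeed, in the unit ball $e^{-\vp}=c(1-|z|^2)^{n+1}$, and $P_0$ maps radial test functions to constants. So boundedness on $L^p_\beta$ requires $(n+1)\beta>-1$. Since $\beta/p=\e-\sigma$, duality gives $|\sigma-\e|<1/(n+1)$.
\end{remark}

\section{Open questions}

\noindent(I) \emph{Is $\e_n(0)$ of order $n^{-1/2}$?}

\smallskip\noindent We expect that it is. For a given convex domain, the proof of Theorem \ref{pos} works with any $0<\lambda\le m$ for which \eqref{poincare} holds. However, Remark \ref{ball} shows that for $\al=0$ the best such constant is of order $1/n$ already in the ball. A proof would thus have to use some property which is special to the line $\sigma=\e$.

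\bigskip\noindent(II) \emph{How does $\e_n(\al)$ behave as $\al\to\infty$?}

\smallskip\noindent In tubes over symmetric cones the range of exponents increases to $(1,\infty)$. In general convex domains our lower bound decays like $(\al n)^{-1/2}$, and we do not know whether this is a defect of the method.

\bigskip\noindent(III) \emph{For fixed $\al>0$, does $\sqrt n\,\e_n(\al)$ have a limit? If so, is it approached by cones whose fibers over a plane sector are balls?}

\end{document}
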